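\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Vhat}{\widehat{\mathbb{V}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\func}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
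\DeclareMathOperator{\dv}{div}

\title{A Dual Basis for Quantized Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Hawkins' theorem that the Toeplitz and geometric
quantizations of a compact K\"ahler manifold turn any smooth vector bundle
with connection, functorially, into a finitely generated projective module
with the correct classical limit. The connection need not be unitary. A
finite frame of the bundle supplies both the basic estimate and an explicit
dual basis for the module.
\end{abstract}

\maketitle

\section*{Introduction}

In noncommutative geometry, a vector bundle is a finitely generated
projective (f.g.p.) module. When a manifold is approximated by a sequence of
matrix algebras, a vector bundle over it ought to be approximated by spaces
of rectangular matrices, and these ought to fit together into such a module.

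Hawkins \cite{haw1} (see also \cite{haw2}) achieved this for compact K\"ahler
manifolds. From any smooth vector bundle with any connection, he constructed
one module by Toeplitz quantization and another by geometric quantization.
His theorem is that these modules are f.g.p., have the sections of the bundle
as their classical limit, and depend functorially on the bundle with
connection. The proof is by comparison. One adds a complementary bundle,
changes the connection to the trivial one, and controls the kernel of a
non-self-adjoint Dirac operator by a contour integral; the outcome is a
Fredholm homomorphism to a free module. Further arguments, with a resolvent,
the heat kernel expansion and approximate delta functions, identify the
algebra and show that the module is large enough.

I prove the same theorem here (Thms.~\ref{toeplitz} and \ref{geometric})
without these steps. The sections of a bundle form a projective module
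because finitely many of them satisfy $\sum_j v_j^*v_j=1$. Their
quantizations $t_j$ satisfy this equation approximately. Close enough to the
classical limit, $g=\sum_j t_j^*t_j$ is therefore invertible, and any $x$ in
the module can be written as
\[
x=\sum_j\,(x\,g^{-1}t_j^*)\,t_j .
\]
The coefficients turn out to lie in the quantized algebra. This formula gives
finite generation, projectivity, the classical limit and the size of the
module, for both kinds of quantization. It rests on one estimate, which the
same sections $v_j$ reduce to Kodaira's inequality for a line bundle. I use
orthogonal projections throughout, instead of spectral ones, so non-unitary
connections need no separate treatment. The only results quoted in the proof
are that inequality and the Hodge decomposition.

The constructions are Hawkins', as is the idea of getting a spectral gap from
an inequality on odd forms, and the other ingredients also have precedents.
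Frames are a standard route to projectivity (see \cite{f-l,rie}), and
Andersson \cite{and} has used them to study quantized bundles over coadjoint
orbits. The duality argument in the appendix is H\"ormander's \cite{hor}. The
asymptotics of products and norms of scalar Toeplitz operators are due to
Bordemann, Meinrenken and Schlichenmaier \cite{b-m-s}. For unitary
connections, product expansions much finer than Lemma~\ref{product} were
obtained by Ma and Marinescu \cite{m-m} and, for rectangular matrices, by
Adachi, Ishiki and Kanno \cite{a-i-k}. None of these asymptotic results is
assumed below. My contribution is the use of a frame to get the estimate for
an arbitrary connection and to read off the theorem from it.

\section{Generalities}

Let $\M$ be a compact manifold and $\A_N$, $N\in\N=\{1,2,\dots\}$, a sequence
of matrix algebras. Write $\prod_N\A_N$ for the algebra of bounded sequences
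and $\AA_0$ for the ideal of sequences that tend to $0$ in norm.

A \emph{general quantization} of $\M$ with these fibers is a continuous field
of C$^*$-algebras over $\N\cup\{\infty\}$ which has $\C(\M)$ at $\infty$.
Concretely, it is given by a unital C$^*$-algebra $\AA$, with
$\AA_0\subset\AA\subset\prod_N\A_N$, and a surjective $*$-homomorphism
$\Po:\AA\to\C(\M)$ such that $\norm{a_N}\to\norm{\Po(a)}$ for all $a\in\AA$.
In particular, $\ker\Po=\AA_0$.

\begin{definition}[see \cite{haw1}]
A \emph{quantization} of a vector bundle $V$ is an f.g.p.\ left $\AA$-module
$\VV$ whose push-forward $\Po_*\VV=\VV/\AA_0\VV$ is isomorphic, as a
$\C(\M)$-module, to the space $\Gamma(\M,V)$ of continuous sections.
\end{definition}

The unit of $\A_N$ is a central projection in $\AA$. It cuts out of $\VV$ an
$\A_N$-module, denoted $V_N$.

\subsection{Frames}
Give each bundle an auxiliary Hermitian metric. This is for use in proofs
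only, and it need not be related to any connection. I regard a section $v$ of
$V$ as a bundle map $V^*\to\co$, where $\co$ is the trivial line bundle. Its
adjoint is $v^*:\co\to V^*$. Thus $vw^*$ is a function, $vv^*=\abs{v}^2$, and
$w^*v$ is an endomorphism of $V^*$.

A \emph{frame} for $V$ is a finite list of smooth sections with
\begin{equation}\label{frame}
\sum_{j=1}^m v_j^*v_j=1 .
\end{equation}
To get one, cover $\M$ by finitely many open sets carrying orthonormal bases
of sections, and multiply these by smooth real cutoffs $\chi_\alpha$ with
$\sum_\alpha\chi_\alpha^2=1$.

\section{Toeplitz Quantization}

From now on, $(\M,\omega)$ is a compact, connected K\"ahler manifold of
complex dimension $n$. Let $L$ and $L_0$ be Hermitian holomorphic line
bundles with their Chern connections, and suppose that $L$ has curvature
$\nabla^2=-i\omega$. Inner products of sections are taken with the volume
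form $\omega^n/n!$; any other smooth positive density can be absorbed into
the metric of $L_0$.

\begin{definition}
Put $L_N:=L_0\otimes L^{\otimes N}$. Let $\HN$ be its space of holomorphic
sections, $\A_N:=\End\HN$, and $\Pi_N$ the orthogonal projection from the
$L_N$-valued $(0,*)$-forms onto $\HN$. For $f\in\C(\M)$, set
\[
T_N(f):=\Pi_Nf|_{\HN},\qquad T(f):=(T_N(f))_{N\in\N}.
\]
Finally, $\AA:=\im T+\AA_0$.
\end{definition}

\subsection{Vector bundles}
Let $V$ be a smooth complex vector bundle with an arbitrary connection.
Together with the Levi-Civita and Chern connections, this gives a connection
$\nabla$ on $\Omega^{0,*}(\M,V^*\otimes L_N)$ which preserves degree. The
twisted Dolbeault operator is
\[
D_V=i\gamma^\mu\nabla_{\!\mu}
:=\sum_{k=1}^n\bigl(\bar\theta^k\wedge\nabla_{\!\bar Z_k}
-\iota_{\bar Z_k}\nabla_{\!Z_k}\bigr),
\]
where $Z_k$ is a local orthonormal basis of $T^{1,0}\M$ with dual basis
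$\theta^k$. It is elliptic and exchanges even and odd forms, but in general
it is not self-adjoint. For $V=\co$ it is $D:=\bar\partial+\bar\partial^*$.
Since $D^2$ preserves degree, the homogeneous components $\xi_q$ of a form
$\xi$ satisfy
\begin{equation}\label{degrees}
\norm{D\xi}^2=\sum_q\norm{D\xi_q}^2 .
\end{equation}

\begin{definition}
Put $E_N^V:=\ker D_V$ and $\tilde V_N:=\Hom(E_N^V,\HN)$. For
$v\in\Gamma(\M,V)$, set
\[
T_N^V(v):=\Pi_Nv|_{E_N^V}\in\tilde V_N,\qquad
T^V(v):=(T_N^V(v))_{N\in\N}.
\]
Let $\VV$ be the $\AA$-module generated by $\im T^V$.
\end{definition}

Two properties of these operators will be needed. The first is the Leibniz
rule: for any smooth bundle map $a:V^*\to W^*$,
\begin{equation}\label{leibniz}
D_Wa-aD_V=i\gamma^\mu(\nabla_{\!\mu}a).
\end{equation}
The right side is a bundle map which acts as the identity on the factor
$L_N$, so \emph{its norm is bounded independently of $N$}.

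The second is Lemma~\ref{spectral} of the appendix. Let $\Pi_N^V$ be the
\emph{orthogonal} projection onto $E_N^V$. For large $N$, the lemma says that
$E_N^\co=\HN$, that $E_N^V$ consists of even forms, and that every smooth
even form $\xi$ satisfies
\begin{equation}\label{gap}
\norm{\xi-\Pi_N^V\xi}\le 2N^{-1/2}\norm{D_V\xi}.
\end{equation}

\section{Convergence}

Any continuous bundle map $a:V^*\to W^*$ has a Toeplitz operator
\[
T_N(a):=\Pi_N^Wa|_{E_N^V}:E_N^V\to E_N^W .
\]
For large $N$, this includes $T_N(f)$ and $T_N^V(v)$ as special cases.
Because the projections are orthogonal, $\norm{T_N(a)}\le\norm a$ and
$T_N(a)^*=T_N(a^*)$. Also, $T_N(1)=1$.

\begin{lem}\label{product}
For continuous bundle maps $a:U^*\to V^*$ and $b:V^*\to W^*$,
\[
\lim_{N\to\infty}\norm{T_N(ba)-T_N(b)T_N(a)}=0 .
\]
\end{lem}
\begin{proof}
By uniform approximation, we may take $a$ to be smooth. Let $N$ be large and
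$\psi\in E_N^U$. Then $a\psi$ is even, and \eqref{leibniz} gives
$\norm{D_Va\psi}\le C\norm\psi$ with $C$ independent of $N$. The difference
in question sends $\psi$ to $\Pi_N^Wb\,(1-\Pi_N^V)a\psi$. By \eqref{gap},
this has norm at most $2CN^{-1/2}\norm b\norm\psi$.
\end{proof}

The same estimate applies to the familiar peak sections (compare \cite{tia}).

\begin{lem}\label{norm}
For $f\in\C(\M)$, $\lim_{N\to\infty}\norm{T_N(f)}=\norm f$.
\end{lem}
\begin{proof}
Fix $p\in\M$ and a nonvanishing holomorphic section $s$ of $L$ near $p$.
Write $\abs s^2=e^{-h}$, so that $i\partial\bar\partial h=\omega$.
Multiplying $s$ by the exponential of a holomorphic polynomial removes the
pluriharmonic terms from the second order Taylor expansion of $h$ at $p$, and
leaves a positive definite Hermitian form. So we may assume that $h(p)=0$ and
that $h>0$ elsewhere on a compact neighborhood $K$ of $p$. The probability
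measures $\mu_N:=c_N^2e^{-Nh}\omega^n/n!$ on $K$, with $c_N>0$ the
normalizing constant, then converge weakly to the point mass at $p$.

Take a smooth section $s_0$ of $L_0$, supported in the interior of $K$, with
$\abs{s_0(p)}=1$. The sections $\xi_N:=c_N\,s_0\otimes s^{\otimes N}$ satisfy
\[
\langle\xi_N,f\xi_N\rangle=\int f\abs{s_0}^2d\mu_N\to f(p),\qquad
\norm{\xi_N}\to1,\qquad
\norm{D\xi_N}\le\sup\abs{\bar\partial s_0}.
\]
By \eqref{gap}, $\norm{\xi_N-\Pi_N\xi_N}\to0$. Hence
$\liminf\norm{T_N(f)}\ge\abs{f(p)}$ for every $p$, while
$\norm{T_N(f)}\le\norm f$.
\end{proof}

\begin{cor}
$\AA$ is a general quantization of $\M$, with $\Po(T(f)+a_0):=f$ for
$a_0\in\AA_0$.
\end{cor}
\begin{proof}
By the two lemmas, $T$ induces an isometric $*$-homomorphism from $\C(\M)$ to
$(\prod_N\A_N)/\AA_0$. Its range is closed and has preimage $\AA$. So $\AA$
is a C$^*$-algebra and $\Po$ is a well defined surjective $*$-homomorphism.
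Lemma~\ref{norm} gives $\norm{a_N}\to\norm{\Po(a)}$.
\end{proof}

\subsection{The dual basis}

\begin{definition}
A sequence $x=(x_N)$, with $x_N\in\tilde V_N$, has \emph{symbol}
$v\in\Gamma(\M,V)$ if $\norm{x_N-T_N^V(v)}\to0$. Let $\Vhat$ be the space of
all sequences that have a symbol.
\end{definition}

Such sequences are bounded. Take products and adjoints termwise. If $a\in\AA$
and if $x,y\in\Vhat$ have symbols $v,w$, then Lemma~\ref{product} shows that
\begin{equation}\label{rules}
ax\text{ has symbol }\Po(a)v,\qquad xy^*\in\AA,\qquad\Po(xy^*)=vw^* .
\end{equation}
In particular, $\Vhat$ is an $\AA$-module. Symbols are unique, because if the
zero sequence has symbol $v$, then $\abs v^2=\Po(0)=0$.

\begin{thm}\label{main}
Let $\XX\subset\Vhat$ be an $\AA$-submodule such that every smooth section of
$V$ is the symbol of some element of $\XX$. Then $\XX$ is a quantization of
$V$, the isomorphism $\Po_*\XX\cong\Gamma(\M,V)$ being induced by the symbol.
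Moreover, $X_N=\tilde V_N$ for large $N$.
\end{thm}
\begin{proof}
Choose a frame $v_1,\dots,v_m$ and elements $t_j\in\XX$ with symbols $v_j$.
By Lemma~\ref{product} and \eqref{frame}, the self-adjoint operators
\[
g_N:=\sum_j t_{j,N}^*\,t_{j,N}\in\End E_N^V
\]
satisfy $\norm{g_N-1}\to0$. They are thus invertible for $N\ge N_0$, say. Put
$u_{j,N}:=t_{j,N}\,g_N^{-1}$ for $N\ge N_0$, and $u_{j,N}:=0$ otherwise. The
sequence $u_j$ also has symbol $v_j$. Let $e\in\AA_0$ be the central
projection that is $1$ for $N<N_0$ and $0$ for $N\ge N_0$. Then every
$x\in\Vhat$ satisfies
\begin{equation}\label{dual}
x=ex+\sum_j\,(xu_j^*)\,t_j ,
\end{equation}
and the coefficients $xu_j^*$ lie in $\AA$ by \eqref{rules}.

\emph{Projectivity.} By \eqref{dual}, the module homomorphism
$(1-e)\XX\to\AA^m$ given by $x\mapsto(xu_j^*)_j$ has the left inverse
$(a_j)_j\mapsto(1-e)\sum_ja_jt_j$. So $(1-e)\XX$ is f.g.p. The complementary
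summand $e\XX$ is a finite-dimensional module over the semisimple algebra
$e\AA$. It is therefore a direct summand of some $(e\AA)^k$, and hence of
$\AA^k$.

\emph{Classical limit.} The symbol map $\XX\to\Gamma(\M,V)$ is onto, because
$\sum_jT(vv_j^*)\,t_j$ has symbol $\sum_jvv_j^*v_j=v$. By \eqref{rules}, it
is linear over $\Po$ and vanishes on $\AA_0\XX$. Conversely, if $x\in\XX$ has
symbol $0$, then $\Po(xu_j^*)=0$, so each term on the right of \eqref{dual}
is in $\AA_0\XX$.

\emph{Size.} If $x\in\Vhat$ and $ex=0$, then $x\in\XX$ by \eqref{dual}. This
applies to any sequence with a single nonzero term, at a level $N\ge N_0$.
\end{proof}

\subsection{Category}
Bundles with connection form a category whose morphisms are the covariantly
constant bundle maps.

\begin{thm}\label{toeplitz}
For every smooth vector bundle $V$ with connection, $\VV$ is a quantization
of $V$, and $V_N=\tilde V_N$ for large $N$. The assignment $V\mapsto\VV$
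extends to an additive functor $\func$, such that
$\func(\phi)\circ T^V=T^W\circ\phi$ for every morphism $\phi:V\to W$.
\end{thm}
\begin{proof}
Since $T^V(v)$ has symbol $v$, Thm.~\ref{main} applies to $\VV$.

The transpose $\phi^{\mathrm t}:W^*\to V^*$ of a morphism is covariantly
constant. By \eqref{leibniz}, it maps $E_N^W$ into $E_N^V$ for every $N$.
Define $\func(\phi)x:=(x_N\phi^{\mathrm t})_N$. This is $\AA$-linear and
respects identities, compositions and sums of morphisms. As
$\phi(v)=v\phi^{\mathrm t}$, it sends $T^V(v)$ to $T^W(\phi(v))$, and so it
maps $\VV$ into the module $\WW$ constructed from $W$.
\end{proof}

\section{Geometric Quantization}

\begin{definition}
Let $\pi$ be the Poisson bivector of $\omega$. For a smooth section $v$ of
$V$, set
\[
Q_N^V(v):=\Pi_N\Bigl(v-\tfrac iN\,\pi^{\mu\nu}(\nabla_{\!\mu}v)
\nabla_{\!\nu}\Bigr)\Big|_{E_N^V}\in\tilde V_N .
\]
Let $\VV'$ be the $\AA$-module generated by the sequences
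$Q^V(v):=(Q_N^V(v))_N$.
\end{definition}

It only remains to check that the derivative term disappears in the limit.
The argument is Tuynman's integration by parts \cite{tuy}.

\begin{lem}\label{tuynman}
$\norm{Q_N^V(v)-T_N^V(v)}=O(N^{-1})$, so $Q^V(v)$ has symbol $v$.
\end{lem}
\begin{proof}
With a partition of unity, write
$\pi^{\mu\nu}(\nabla_{\!\mu}v)\nabla_{\!\nu}$ as a finite sum of terms
$w\nabla_{\!Z}$, where $w$ is a smooth section of $V$ and $Z$ is a smooth
vector field of type $(1,0)$ or $(0,1)$. It suffices to bound
$\Pi_Nw\nabla_{\!Z}\psi$ for unit vectors $\psi\in E_N^V$, uniformly in
$\psi$ and $N$.

Put $\xi:=w\psi$. Then $\norm\xi$ is uniformly bounded, and so is
$\norm{D\xi}$, by \eqref{leibniz}. Since $\Pi_N$ only sees degree $0$,
\[
\Pi_Nw\nabla_{\!Z}\psi=\Pi_N\nabla_{\!Z}\xi_0-\Pi_N(\nabla_{\!Z}w)\psi ,
\]
and the last term is bounded. If $Z$ has type $(0,1)$, then
$\nabla_{\!Z}\xi_0=\iota_Z\bar\partial\xi_0$, and
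$\norm{\bar\partial\xi_0}\le\norm{D\xi}$ by \eqref{degrees}. If $Z$ has type
$(1,0)$, then $\nabla_{\!\bar Z}$ annihilates $\HN$, and integration by parts
gives $\Pi_N\nabla_{\!Z}\xi_0=-\Pi_N(\dv Z)\xi_0$. In both cases the first
term is bounded too.
\end{proof}

For $V=\co$, this says that the usual geometric quantization of a smooth
function $f$ is an element of the same algebra $\AA$, with value $f$ at
$\infty$.

\begin{thm}\label{geometric}
For every smooth vector bundle $V$ with connection, $\VV'$ is a quantization
of $V$, and $V_N'=\tilde V_N$ for large $N$. The assignment $V\mapsto\VV'$
extends to an additive functor.
\end{thm}
\begin{proof}
By Lemma~\ref{tuynman}, Thm.~\ref{main} applies to $\VV'$. A morphism $\phi$
commutes with covariant derivatives, so
$Q_N^W(\phi(v))=Q_N^V(v)\phi^{\mathrm t}$. The formula that defined
$\func(\phi)$ therefore maps $\VV'$ into $\WW'$.
\end{proof}

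\section{Growth of Modules}

Hawkins' formula for the size of a quantized bundle is now a consequence of
the index theorem. The rank of the $\A_N$-module $\Hom(E,\HN)$ is defined to
be $\dim E$. I normalize Chern classes by $c_1(L)=[\omega/2\pi]$. The formula
in \cite{haw1} has $\ch V$ and $-c_1(L_0)$ because the opposite sign is used
there.

\begin{cor}
If $\WW$ is any quantization of $V$, then for large $N$,
\[
\rk W_N=\int_\M\ch V^*\wedge\td T\M\wedge e^{N\omega/2\pi+c_1(L_0)} .
\]
\end{cor}
\begin{proof}
Both $\VV$ and $\WW$ map onto $\Gamma(\M,V)$. Since $\VV$ is projective,
there is a homomorphism $\rho:\VV\to\WW$ with $\WW=\rho(\VV)+\AA_0\WW$. For
generators $y_1,\dots,y_k$ of $\WW$, we thus have
$y_i-\sum_lb_{il}y_l\in\rho(\VV)$ for some $b\in M_k(\AA_0)$. When $N$ is
large, $1-b_N$ is invertible, and so $\rho(V_N)=W_N$. Exchanging the roles of
$\VV$ and $\WW$ gives $\rk W_N=\rk V_N=\dim E_N^V$.

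By Lemma~\ref{spectral}, this dimension is the index of $D_V$ from even to
odd forms. The Atiyah--Singer theorem \cite{a-s} gives the index of the
Dolbeault operator twisted by any smooth bundle $F$ as
$\int_\M\ch F\wedge\td T\M$. Take $F=V^*\otimes L_N$.
\end{proof}

\appendix
\section{Spectral Inequalities}

I use two textbook facts (see Chapters VI and VII of \cite{dem}).

\emph{Hodge decomposition.} An elliptic differential operator $A$ on a
compact manifold has a finite-dimensional kernel, and any smooth section
orthogonal to this kernel is $A^*\eta$ for some smooth $\eta$. Here $A^*$ is
the formal adjoint.

\emph{The Bochner--Kodaira--Nakano inequality.} Let $F$ be a Hermitian
holomorphic line bundle over $\M$ with $i\nabla^2\ge\lambda\omega$, where
$\lambda\ge0$ is a constant. Then every smooth $F$-valued $(n,q)$-form
satisfies
$\norm{\bar\partial\eta}^2+\norm{\bar\partial^*\eta}^2\ge
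q\lambda\norm\eta^2$.

\begin{lem}\label{spectral}
Let $V$ be any smooth vector bundle with connection. For large $N$:
\begin{enumerate}
\item $\ker D=\HN$;
\item neither $D_V$ nor $D_V^*$ annihilates a nonzero odd form, and so
$E_N^V$ consists of even forms;
\item every smooth even form $\xi$ satisfies
$\norm{\xi-\Pi_N^V\xi}\le2N^{-1/2}\norm{D_V\xi}$.
\end{enumerate}
\end{lem}
\begin{proof}
An $L_N$-valued $(0,q)$-form is an $(n,q)$-form with values in
$F=L_N\otimes\Lambda^nT^{1,0}\M$. This bundle has $i\nabla^2\ge(N-C)\omega$,
with $C$ independent of $N$. For $N>C$, the inequality above and
\eqref{degrees} give
\begin{equation}\label{kodaira}
\norm{D\eta}\ge\sqrt{N-C}\,\norm\eta
\end{equation}
whenever $\eta$ has no component in degree $0$. With \eqref{degrees}, this
proves (1).

Choose a frame for $V$, and for $\eta\in\Omega^{0,*}(\M,V^*\otimes L_N)$ put
$J\eta:=(v_1\eta,\dots,v_m\eta)$. This is an $m$-tuple of $L_N$-valued forms,
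on which $D$ acts componentwise. The map $J$ preserves degree and is
isometric by \eqref{frame}. Let $A$ be either $D_V$ or $D_V^*$. Then
$\norm{DJ-JA}\le C'$, with $C'$ independent of $N$. For $D_V$, this is
\eqref{leibniz} with $a=v_j$; for $D_V^*$, it is the adjoint of
\eqref{leibniz} with $a=v_j^*$. So, if $\eta$ is odd and $N$ is large,
\eqref{kodaira} gives
\begin{equation}\label{odd}
\norm{A\eta}=\norm{JA\eta}\ge\bigl(\sqrt{N-C}-C'\bigr)\norm\eta
\ge\tfrac12\sqrt N\,\norm\eta .
\end{equation}
Since $D_V$ exchanges even and odd forms, this proves (2).

Finally, $\zeta:=\xi-\Pi_N^V\xi$ is smooth, even and orthogonal to
$\ker D_V$. Hence $\zeta=D_V^*\eta$, and we can take $\eta$ to be odd. By
\eqref{odd},
\[
\norm\zeta^2=\langle\xi,\zeta\rangle=\langle D_V\xi,\eta\rangle
\le2N^{-1/2}\norm{D_V\xi}\,\norm\zeta ,
\]
which is (3).
\end{proof}

\end{document}
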